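\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title{Persistence landscapes determine the sampling distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the persistence landscape of a random sample retains the geometry of the distribution it was drawn from. Consider a density that is continuous and positive on a connected open subset of $\R^d$, $d\ge2$, and zero elsewhere. For both the Rips and the \v Cech filtration, the laws of the landscapes of large samples determine this density up to isometry. This gives a two-sample test that is consistent against every non-congruent density. We also prove that in high dimensions one landscape is nearly enough. With high probability, the landscapes in degrees $0$ and $1$ of a single large sample determine all but a fraction $e^{-cd}$ of its points, up to one isometry.
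\end{abstract}

\section{Introduction}

Statistical topological data analysis replaces a sample by a summary of its persistent homology and then does inference on the summary. \citet{bubenik} introduced the \emph{persistence landscape} for this purpose. It lies in a Banach space, so it has a mean, a law of large numbers and a central limit theorem. In his main example of inference, a torus is told from a sphere by drawing repeated samples from each and comparing their landscapes.

This procedure raises a question of identifiability. Suppose that we draw $n$ points from a distribution $\mu$ on $\R^d$ and keep only their landscape. We have certainly lost the position and orientation of $\mu$. What else have we lost? If two different shapes give landscapes with the same law, then no test based on landscapes, barcodes or persistence diagrams can separate them.

There are reasons to expect a large loss. Many point clouds share a barcode \citep{smith-kurlin}. Whole families of distributions have the same limiting Betti numbers \citep{vfks}. The limiting distribution of death-to-birth ratios does not depend on the sampling density at all \citep{bs,lbs}.

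Here we prove that, for the natural class of densities described in the abstract, nothing else is lost. In every dimension $d\ge2$, the laws of the landscapes determine $\mu$ up to isometry (Theorem~\ref{thm:ident}). If the observations carry Gaussian noise, this holds for all probability measures (Corollary~\ref{cor:noise}). In high dimensions, a single landscape determines almost the whole sample (Theorem~\ref{thm:recon}). Its barcode is then an unlabeled list of distances from which nearly all of the points can be put back in place.

Our starting point is an observation of \citet{bhllt}, which is the closest earlier work. They show that a generic point cloud is determined by its Rips barcode if a certain graph of critical edges is globally rigid. Their criterion is conditional, and our task is to find large rigid graphs in random samples. We do this in two ways. A parity argument shows that the Delaunay edges of a generic lattice appear in the barcode, and a likelihood comparison on lattice-like samples then identifies $\mu$. In high dimensions, we show that the relative neighborhood graph of a typical sample has a highly connected subgraph containing nearly every point.

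We remark that these theorems are about information. The reconstruction uses exact bar endpoints, and we do not show that it is fast or uniformly stable. We give no bound on the sample sizes needed. Identifiability uses the law of the landscape, and we leave open whether the mean landscapes alone suffice.

Inverse problems for persistence are surveyed by \citet{oudot-solomon}. Earlier injectivity theorems use extra labels, such as a diagram for each direction \citep{tmb} or for each labeled subset of the data \citep{swb}. Unlabeled samples were studied by \citet{bhpw}, who recover constant curvature from average landscapes, and by \citet{gomez-memoli}, who study the diagrams of all subsets of a given size. Recent work on embeddings and inference \citep{bubenik26,bmmv} concerns the passage from diagrams to vectors. Our results concern the earlier passage, from data to diagrams. Theorem~\ref{thm:ident} may be compared with the reconstruction theorem of \citet{gromov}, which uses the laws of the full distance matrices.

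Section~\ref{sec:top} gives the background on landscapes and rigidity. Section~\ref{sec:stat} states the main results, and Section~\ref{sec:ex} illustrates them. Section~\ref{sec:rigid} states the two geometric theorems on which they rest. The longer proofs are in the appendix.

\section{Topological summaries}\label{sec:top}

\subsection{Filtrations and Landscapes}

Let $X\subset\R^d$ be finite and let $t\ge0$. The \emph{Rips complex} at time $t$ consists of the subsets of $X$ of diameter at most $t$. The \emph{\v Cech complex} consists of the subsets that lie in a closed ball of diameter $t$. Fix one of these filtrations and call it $K_t$. In either case the edge $xy$ enters at time $\abs{x-y}$.

We use reduced homology over a fixed field, so the barcode in each degree $q$ is a finite multiset of bounded intervals $[a,b)$. The corresponding \emph{landscape} $\Lambda_q(X)$ is the sequence of functions
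\[
\lambda_j(t)= j\text{th largest value of }\min(t-a,\,b-t)_+ .
\]
Write $\Lambda(X)=(\Lambda_q(X))_{q\ge0}$. It lies in the separable Hilbert space $\mathcal H=\bigoplus_q L^2(\mathbb N\times\R)$. For $h\ge0$, we have $\lambda_j(t)>h$ exactly when at least $j$ bars satisfy $a<t-h$ and $b>t+h$. Hence the landscape determines the barcode.

\subsection{Visible Edges}

A finite subset of $\R^d$ is \emph{generic} if its coordinates are algebraically independent over $\mathbb Q$. Its pairwise distances are then distinct. A sample from a density is almost surely generic.

A pair $xy$ in $X$ is an edge of the \emph{relative neighborhood graph} $\mathrm{RNG}(X)$ \citep{toussaint} if no third point of $X$ lies in the \emph{lune}
\[
\{z:\ \abs{z-x}\le\abs{x-y},\ \abs{z-y}\le\abs{x-y}\}.
\]
It is a \emph{Gabriel edge} if no third point lies in the closed ball with diameter $xy$. Every edge of $\mathrm{RNG}(X)$ is a Gabriel edge.

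\begin{definition}
Let $E_1(X)$ be the set of death times in degree $0$ and birth times in degree $1$. For the \v Cech filtration let $E(X)=E_1(X)$. For the Rips filtration let $E(X)$ be the set of all positive endpoints of bars, in all degrees. A pair $xy$ is \emph{visible} if $\abs{x-y}\in E(X)$.
\end{definition}

The following facts are standard; see for example \citet{kmrt} and \citet{bhllt}.

\begin{lemma}\label{lem:visible}
Let $X$ be generic.
\begin{enumerate}
\item $E_1(X)$ is the set of lengths of the edges of $\mathrm{RNG}(X)$ in the Rips case, and of the Gabriel edges in the \v Cech case.
\item In the Rips case, every element of $E(X)$ is a distance in $X$. A pair $xy$ is visible if its link in $K_{\abs{x-y}}$ has nonzero reduced homology. (An empty link has nonzero homology in degree $-1$.)
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t>0$ and $K_{t-}=\bigcup_{s<t}K_s$. By the long exact sequence, $\dim H_q(K_t,K_{t-})$ is the number of births in degree $q$ at time $t$ plus the number of deaths in degree $q-1$ at time $t$. No vertex and at most one edge enters at time $t$. So $H_1(K_t,K_{t-})\ne0$ exactly when an edge enters and lies in no triangle of $K_t$. This proves (1). In the Rips case, the new simplices are those containing the new edge. The relative chain complex is therefore the augmented chain complex of its link, shifted by two degrees. This proves (2).
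\end{proof}

\subsection{Rigidity}

A graph is \emph{globally rigid} in $\R^d$ if, for every generic placement of its vertices, any other placement with the same edge lengths is congruent to it. A graph is \emph{$k$-connected} if it has more than $k$ vertices and stays connected when fewer than $k$ vertices are deleted.

We use two elementary gluing facts. The union of two globally rigid graphs sharing at least $d+1$ vertices is globally rigid. The union of two $k$-connected graphs sharing at least $k$ vertices is $k$-connected. We also use the following results.

\begin{enumerate}
\item[(R1)] Let $d\ge2$. Let $G$ and $H$ be graphs without isolated vertices, each placed generically in $\R^d$, with the same multiset of edge lengths. If $G$ is globally rigid and has at least $d+2$ vertices, then the two vertex sets are congruent. This is due to \citet{ggj}, and extends a theorem of \citet{gtt}.
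\item[(R2)] Every $d(d+1)$-connected graph is globally rigid in $\R^d$ \citep{villanyi}.
\item[(R3)] For $d\ge2$, the cone over the graph of a simplicial $d$-polytope is globally rigid in $\R^d$.
\end{enumerate}

For $d=2$, (R3) is the global rigidity of wheels \citep{jj}. For $d\ge3$ it follows from two results. The graph of a simplicial $d$-polytope is generically rigid in $\R^d$ \citep{whiteley}. A graph $G$ is globally rigid if it has a vertex $v$ of degree greater than $d$ such that $G-v$ is rigid, and $G-v$ becomes globally rigid when the neighbors of $v$ are made into a clique \citep{tanigawa}.

\begin{lemma}\label{lem:decode}
Let $d\ge2$ and let $W,Y\subset\R^d$ be generic, with $\abs W\ge d+2$. Suppose that $W$ is the vertex set of a globally rigid graph whose edge lengths all lie in $E(Y)$. Then $Y$ contains a congruent copy of $W$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:visible}, each of these lengths is the length of a unique pair in $Y$. Apply (R1) to the graph formed by those pairs.
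\end{proof}

\section{Statistics with landscapes}\label{sec:stat}

Call a probability measure on $\R^d$ \emph{regular} if it has a density that is continuous and positive on a connected open set $\Omega$ and zero outside $\Omega$. Two measures are \emph{congruent} if an isometry of $\R^d$ carries one to the other. Let $\mathcal L_n(\mu)$ be the law of $\Lambda(X)$, where $X$ consists of $n$ independent points with distribution $\mu$. Congruent measures give the same laws. All of the results below hold for both filtrations.

\subsection{Identifiability}

\begin{theorem}[Identifiability Theorem]\label{thm:ident}
Let $d\ge2$. Let $\mu$ be a regular probability measure on $\R^d$ and let $\nu$ be any probability measure on $\R^d$ with a density. If $\mu$ and $\nu$ are not congruent, then $\mathcal L_n(\mu)\ne\mathcal L_n(\nu)$ for all sufficiently large $n$. For the \v Cech filtration, the joint laws of $\Lambda_0$ and $\Lambda_1$ already differ.
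\end{theorem}

With noisy observations, no hypothesis on the measures is needed.

\begin{corollary}\label{cor:noise}
Let $d\ge2$ and let $\gamma$ be a centered isotropic Gaussian measure of positive variance. If $\mu$ and $\nu$ are non-congruent Borel probability measures on $\R^d$, then $\mathcal L_n(\mu*\gamma)\neq\mathcal L_n(\nu*\gamma)$ for all sufficiently large $n$.
\end{corollary}

\begin{proof}
Both convolutions are regular. Convolution with $\gamma$ commutes with isometries. It is injective because the Fourier transform of $\gamma$ has no zeros. So the convolutions are not congruent.
\end{proof}

\subsection{Statistical Inference}

Let $\Phi$ be the feature map of the kernel $\exp(-\norm{\lambda-\lambda'}^2)$ on $\mathcal H$. It takes values in the unit sphere of a Hilbert space. This kernel is characteristic, which means that the mean of $\Phi$ determines a law on $\mathcal H$ \citep{zgd}.

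Draw $N$ independent samples of size $n$ from each of $\mu$ and $\nu$. Average $\Phi(\Lambda)$ over each group, and let $T_N$ be the distance between the two averages. We reject the hypothesis of congruence when $T_N>N^{-1/4}$.

\begin{corollary}\label{cor:test}
If $\mu$ and $\nu$ are congruent, this test rejects with probability at most $2N^{-1/2}$. If they are as in Theorem~\ref{thm:ident} and are not congruent, then for each sufficiently large $n$ it rejects with probability tending to $1$ as $N\to\infty$.
\end{corollary}

\begin{proof}
In the first case $\mathbb E\,T_N^2\le2/N$. In the second, the strong law of large numbers and Theorem~\ref{thm:ident} show that $T_N$ converges almost surely to a positive number.
\end{proof}

\subsection{Reconstruction from One Landscape}

So far we have used repeated samples. In high dimensions one sample already carries almost all of the information.

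\begin{theorem}[Reconstruction Theorem]\label{thm:recon}
There are absolute constants $c>0$ and $d_0$ with the following property. Let $d\ge d_0$ and let $X$ consist of $n$ independent points from a regular measure on $\R^d$. With probability tending to $1$ as $n\to\infty$, there is a subset $X'\subset X$ with
\[
\abs{X'}\ge(1-e^{-cd})\,n
\]
such that every generic $Y\subset\R^d$ with $\Lambda_0(Y)=\Lambda_0(X)$ and $\Lambda_1(Y)=\Lambda_1(X)$ contains a congruent copy of $X'$.

Moreover, a subset of $X$ of at least this size can be recovered, up to isometry, from $\Lambda_0(X)$ and $\Lambda_1(X)$ alone.
\end{theorem}

The recovery does not use any knowledge of the measure. It yields a probability measure that, after one isometry, is within total variation distance $e^{-cd}$ of the empirical measure of $X$.

\section{Examples}\label{sec:ex}

\subsection{Domains of Equal Volume}

Take the uniform distributions on a ball, a cube and a solid torus of the same volume in $\R^3$. Away from the boundary, large samples from all three look like the same Poisson process. By Theorem~\ref{thm:ident} their landscapes nevertheless have different laws. The same holds for any two non-congruent uniform distributions on connected open sets in $\R^d$, $d\ge2$, however close they are.

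\subsection{Noisy Surfaces}

\citet{bubenik} found experimentally that landscapes distinguish a torus from a sphere under Gaussian noise, and that they detect geometric as well as topological differences. His filtration came from a density estimator. For the Rips and \v Cech filtrations, Corollary~\ref{cor:noise} shows that this phenomenon is general. Any two non-congruent compact surfaces in $\R^3$, sampled by area, are distinguished at every positive noise level.

\subsection{The Line}

For $d=1$ the landscape records only the unordered list of gaps between consecutive points. For a uniform sample from an interval, the order of the gaps is independent of this list. So some restriction on the dimension is needed in Theorem~\ref{thm:recon}. We do not know the least value of $d_0$.

\section{Rigid graphs of visible edges}\label{sec:rigid}

We now state the two sources of rigidity. The first works in every dimension, for configurations close to a lattice.

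\begin{theorem}\label{thm:lattice}
Let $d\ge2$. There are a lattice $\Gamma\subset\R^d$ of covolume $1$, with basis $v_1,\dots,v_d$, and constants $\delta,R>0$ such that the balls $B(p,2\delta)$, $p\in\Gamma$, are disjoint and the following holds.

Let $P\subset\Gamma$ be finite. Let $C\subset P$ be nonempty and connected by the steps $\pm v_i$, and assume that $P$ contains every lattice point within distance $R$ of $C$. Then there is a set $I$, with $C\subset I\subset P$ and $\abs I\ge d+2$, that has the following property. If $X=\{x_p:p\in P\}$ is generic and $\abs{x_p-p}<\delta$ for all $p$, then $\{x_p:p\in I\}$ is the vertex set of a globally rigid graph of visible pairs.
\end{theorem}

The second works for typical samples in high dimensions, and is of independent interest.

\begin{theorem}\label{thm:rng}
There are absolute constants $c>0$ and $d_0$ such that the following holds for $d\ge d_0$. Let $X$ consist of $n$ independent points from a regular measure on $\R^d$. With probability tending to $1$ as $n\to\infty$, the graph $\mathrm{RNG}(X)$ has a $d(d+1)$-connected subgraph with at least $(1-e^{-cd})n$ vertices.
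\end{theorem}

\appendix
\section{Proofs}

We write $\abs A$ for the volume of a region and for the cardinality of a finite set.

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
We use a lattice with an obtuse superbase \citep{conway-sloane}. Choose positive numbers $a_{ij}$, $0\le i<j\le d$, that are linearly independent over $\mathbb Q$. The form $\sum a_{ij}(z_i-z_j)^2$ is positive definite modulo constant vectors. So there are $v_0,\dots,v_d\in\R^d$ with sum zero such that
\begin{equation}\label{eq:selling}
\Big|\sum_i z_iv_i\Big|^2=\sum_{i<j}a_{ij}(z_i-z_j)^2 .
\end{equation}
Let $\Gamma$ be the lattice they generate, rescaled to have covolume $1$. For a nonempty proper subset $S\subset\{0,\dots,d\}$, put $v_S=\sum_{i\in S}v_i$. Then:
\begin{enumerate}
\item[(a)] two lattice vectors have the same length only if they agree up to sign;
\item[(b)] the vectors $\pm v_S$ are the only shortest vectors of $v_S+2\Gamma$.
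\end{enumerate}
For (a), equal lengths force equal values of every $\abs{z_i-z_j}$. For (b), on this coset $z_i-z_j$ is odd whenever $S$ separates $i$ from $j$. So \eqref{eq:selling} is least exactly when $z$ is constant on $S$ and on its complement, with values differing by $1$.

\emph{Visibility.} We show that a pair $p,p+v_S$ is visible after a small generic perturbation, provided that all nearby lattice points are present. Take $p=0$, $v=v_S$ and $t=\abs v$.

By (b), every $x\in\Gamma\setminus\{0,v\}$ satisfies $\abs{2x-v}>t$. So $x$ is strictly outside the ball with diameter $0v$, and the perturbed pair is a Gabriel edge. This settles the \v Cech case.

For the Rips case, let $L$ be the complex with vertex set $\{x\in\Gamma:\abs x<t,\ \abs{x-v}<t\}$ whose simplices are the subsets of diameter less than $t$. There are no ties. By (a), no $x\in\Gamma\setminus\{0,v\}$ has $\max(\abs x,\abs{x-v})=t$. Two vertices of $L$ at distance $t$ would have the form $x$ and $x+v$. They would satisfy $\abs{x-v}<t$ and $\abs{x+v}<t$, contrary to the parallelogram law. Hence, for small $\delta$, the complex $L$ is the link of the perturbed edge at the time that it enters.

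The involution $x\mapsto v-x$ is an automorphism of $L$. It preserves no nonempty simplex, since $\abs{x-(v-x)}>t$ for each vertex $x$. So $L$ has an even number of nonempty simplices, and its reduced Euler characteristic is odd. Thus $L$ has nonzero reduced homology over every field, and Lemma~\ref{lem:visible} applies.

\emph{Rigidity.} Define the \emph{star} of $p\in\Gamma$ to be the graph that joins $p$ to each $p+v_S$, and joins $p+v_S$ to $p+v_T$ when $S\subsetneq T$. The second kind of edge has direction $v_{T\setminus S}$. So all of these edges are visible when $p\in C$ and $R$ is large enough.

The star is the cone over the graph of the barycentric subdivision of the boundary of a $d$-simplex. This subdivision is the boundary of a simplicial $d$-polytope, so the star is globally rigid by (R3). The stars of $p$ and $p+v_i$ share at least $d+1$ vertices: namely $p$, and the points $p+v_S$ for $S$ in a maximal chain starting at $\{i\}$. Therefore the union of the stars of the points of $C$ is globally rigid. Let $I$ be its vertex set.
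\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ident}]
Let $f$ and $f'$ be the densities of $\mu$ and $\nu$. We construct a rare event on which the landscape reveals almost all of the sample. We then show that $\nu$ is exponentially less likely than $\mu$ to produce the revealed configuration.

\emph{Step 1: a region that favors $\mu$.} Let $G$ be the isometry group of $\R^d$. The function $g\mapsto\int\sqrt{f\cdot(f'\circ g)}$ is continuous on $G$ and vanishes at infinity. It equals $1$ only if $f=f'\circ g$ almost everywhere. So its supremum $\alpha$ is less than $1$.

Choose $K\subset\Omega$, a finite union of closed grid cubes with connected interior, such that $\mu(K)>\alpha$. Fix $M>\max_Kf$. Subdivide $K$ into small cubes. In each, take a concentric open cube whose volume fraction is the average of $f/M$ there. Join these by thin open boxes in $K$ to obtain a connected open set $O$. As the subdivision is refined and the joins are made thinner, $1_O$ converges weak-$*$ to $f/M$ in $L^\infty(K)$.

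The functions $\sqrt{(f'\circ g)/f}$, $g\in G$, form a relatively compact subset of $L^1(K)$. So their averages over $O$ converge, uniformly in $g$, to limits that are at most $\alpha/\mu(K)$. We may thus fix $O$, with $\abs O<\abs K$, such that
\begin{equation}\label{eq:beta}
\beta:=\sup_{g\in G}\frac1{\abs O}\int_O\sqrt{\frac{f'\circ g}{f}}<1 .
\end{equation}

\emph{Step 2: the rare event.} For large $n$, choose $h=(1+o(1))(\abs O/n)^{1/d}$ so that $h\Gamma\cap O$ has $n-o(n)$ points, and at most $n$. Extend it to a set $P\subset h\Gamma\cap K$ of exactly $n$ points.

Let $O'\subset O$ be compact and connected. The vertices of the fundamental parallelepipeds of $h\Gamma$ that meet $O'$ are connected by basis steps. For small $h$ they are at distance greater than $Rh$ from the complement of $O$. Let $O'$ exhaust $O$ slowly as $n$ grows. Then Theorem~\ref{thm:lattice}, scaled by $h$, gives a set $I\subset P$ with $m:=\abs I=n-o(n)$.

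Put $B_p=B(p,\delta h)$. There is a constant $c_0>0$ such that $\mu(B_p)\ge c_0/n$ for all $p\in P$. Let $\mathcal E$ be the event that the sample $X$ from $\mu$ has one point in each $B_p$. Then
\begin{equation}\label{eq:rare}
\mathbb P(\mathcal E)=n!\prod_{p\in P}\mu(B_p)\ge n!\,(c_0/n)^{n-m}\prod_{p\in I}\mu(B_p).
\end{equation}

Suppose that $\mathcal L_n(\mu)=\mathcal L_n(\nu)$. Then we can couple $X$ with a sample $Y$ from $\nu$ so that their landscapes agree almost surely. In particular $E(X)=E(Y)$. In the \v Cech case, only degrees $0$ and $1$ are needed for this.

Let $U=\prod_{p\in I}B_p$, and let $GU$ be the union of its images under $G$. On $\mathcal E$, Theorem~\ref{thm:lattice} and Lemma~\ref{lem:decode} show that some ordered $m$-tuple of distinct points of $Y$ lies in $GU$. Therefore
\[
\mathbb P(\mathcal E)\le \frac{n!}{(n-m)!}\,\nu^{\otimes m}(GU).
\]
Since $j!\,(c_0/n)^j=e^{o(n)}$ for $j=o(n)$, comparison with \eqref{eq:rare} gives
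\begin{equation}\label{eq:lower}
\nu^{\otimes m}(GU)\ge e^{-o(n)}\prod_{p\in I}\mu(B_p).
\end{equation}

\emph{Step 3: an upper bound.} Let $B_p^+=B(p,\delta h+h^2)$. These balls are disjoint for large $n$. Put $a_p(g)=\nu(gB_p^+)/\mu(B_p)$. We claim that
\begin{equation}\label{eq:riemann}
\limsup_{n\to\infty}\ \sup_{g\in G}\ \frac1m\sum_{p\in I}\sqrt{a_p(g)}\le\beta .
\end{equation}
First replace $f'$ by a continuous, compactly supported $\varphi\ge0$. Then $a_p(g)=\varphi(gp)/f(p)+o(1)$ uniformly. So the averages in \eqref{eq:riemann} converge, uniformly in $g$, to the corresponding averages over $O$. Now use $\abs{\sqrt a-\sqrt b}\le\sqrt{\abs{a-b}}$, J.~Jensen's inequality and the disjointness of the balls. They show that replacing $f'$ by $\varphi$ changes either average by $O(\norm{f'-\varphi}_1^{1/2})$, uniformly in $g$ and $n$. This proves the claim.

Fix $\beta'\in(\beta,1)$ and $p_0\in I$. By the inequality of arithmetic and geometric means, for large $n$ and all $g$,
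\begin{equation}\label{eq:amgm}
\prod_{p\in I\setminus\{p_0\}}a_p(g)\le(\beta')^{2(m-1)} .
\end{equation}

Give $G$ the Haar measure $dg$ that is the product of Lebesgue measure and the Haar probability measure on the orthogonal group. Then $\int\nu(gB)\,dg=\abs B$ for every ball $B$. The isometries that move every point within distance $1$ of $K$ by at most $h^2$ have measure $n^{-O(1)}$. So for each $y\in GU$, the set of $g$ with $y\in g\prod_{p\in I}B_p^+$ has measure at least $n^{-O(1)}$. By Fubini's theorem and \eqref{eq:amgm},
\[
\nu^{\otimes m}(GU)\le n^{O(1)}\int_G\prod_{p\in I}\nu(gB_p^+)\,dg
\le n^{O(1)}(\beta')^{2(m-1)}\prod_{p\in I}\mu(B_p).
\]
Here we also used $\abs{B_{p_0}^+}=O(\mu(B_{p_0}))$. For large $n$ this contradicts \eqref{eq:lower}.
\end{proof}

We turn to Theorem~\ref{thm:rng}. Its proof passes from balls to boxes, and then to the whole sample. The first lemma is deterministic. It refines the separation argument of \citet{mader}.

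\begin{lemma}\label{lem:graph}
Let $j\ge1$ and $t\ge4j^2$. Call a vertex of a graph \emph{exceptional} if it has more than $t$ neighbors and no $j$-connected subgraph contains all but at most $t$ of them. A graph with $N$ vertices has at most $3jN/\sqrt t$ exceptional vertices.
\end{lemma}

\begin{proof}
Put $s=\sqrt t\ge2j$. We may assume that $N>s$. Suppose that a vertex set $A$ with $\abs A>s$ does not induce a $j$-connected graph. Then $A=A_1\cup A_2$, where $\abs{A_1\cap A_2}=j-1$, both $A_1\setminus A_2$ and $A_2\setminus A_1$ are nonempty, and no edge joins these two sets. Replace $A$ by $A_1$ and $A_2$.

Start with the whole vertex set and repeat this as long as possible. We obtain a family of \emph{pieces}, each with at least $j$ vertices, such that every edge lies in a piece. Call a piece \emph{large} if it has more than $s$ vertices, and \emph{small} otherwise. Large pieces induce $j$-connected graphs. By induction over the splittings, every nonempty family $\mathcal F$ of pieces satisfies
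\begin{equation}\label{eq:pieces}
\sum_{A\in\mathcal F}(\abs A-j+1)\le\Big|\bigcup_{A\in\mathcal F}A\Big|-j+1 .
\end{equation}

It follows that there are at most $2N/s$ large pieces. Applying \eqref{eq:pieces} to the large pieces, at most $2jN/s$ vertices lie in more than one of them.

Since $\abs A\le j(\abs A-j+1)$, the sum of $\abs A(\abs A-1)$ over the small pieces is at most $sjN$. So at most $sjN/t=jN/s$ vertices meet more than $t$ edges that lie in small pieces. No vertex outside these two sets is exceptional.
\end{proof}

From now on $d$ is large, and $c_1,c_2,\dots$ are positive absolute constants. Let $\cP$ be a Poisson process of intensity $1$ in $\R^d$. Set
\[
k=d(d+1),\qquad D=(1.1)^d,\qquad \theta=(\sqrt3/2)^dD,\qquad t=\sqrt\theta\,D .
\]
Then $\theta$ is exponentially small in $d$, and $t$ is exponentially large. Define $r$ by $\abs{B(0,r)}=D$, and put $w=4dr$.

A \emph{short edge} is an edge of the relative neighborhood graph of length at most $r$. Whether a pair is a short edge depends only on the points within distance $r$ of its ends. The lune of $xy$ lies in a ball of radius $\frac{\sqrt3}2\abs{x-y}$. So it has volume at most $\theta$ when $\abs{x-y}\le r$.

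\begin{lemma}\label{lem:ball}
For $y\in\R^d$, let $A_y$ be the event that some $k$-connected graph of short edges of $\cP$, with vertices in $y+[-w,w]^d$, contains all but at most $2t$ points of $\cP\cap B(y,r)$. Then $\mathbb P(A_y)\ge1-e^{-c_1d}$.
\end{lemma}

\begin{proof}
Let $Q=[-w/2,w/2]^d$. Apply Lemma~\ref{lem:graph}, with $j=k+1$, to the graph of short edges on $\cP\cap Q$. The Mecke formula \citep{last-penrose} gives
\[
\int_Q\mathbb P\big(y\text{ is exceptional for }\cP\cup\{y\}\big)\,dy\le\frac{3(k+1)\abs Q}{\sqrt t}.
\]
The points $y$ with $B(y,r)\subset Q$ fill a fraction $(1-\frac1{2d})^d\ge\frac12$ of $Q$. So we may fix such a $y$ for which the integrand is at most $6(k+1)/\sqrt t$.

The expected number of points of $\cP\cap B(y,r)$ that are not joined to $y$ by a short edge is at most $\theta D$. Hence there are more than $t$ of them with probability at most $\sqrt\theta$. The ball contains at most $2t$ points with probability at most $4/D$.

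Outside these three events, some $(k+1)$-connected graph of short edges of $\cP\cup\{y\}$, with vertices in $Q$, contains all but at most $2t$ points of $\cP\cap B(y,r)$. Delete $y$ from this graph if it is present. The result is $k$-connected, and its edges are short edges of $\cP$. Since $Q\subset y+[-w,w]^d$, the event $A_y$ occurs. By stationarity, the bound holds for every $y$.
\end{proof}

We may assume that $2t/D$ and $8/D$ are also at most $e^{-c_1d}$. Put $\ell=e^{c_1d/2}r$. Distances to boxes will be measured in the supremum norm.

\begin{lemma}\label{lem:box}
Let $Q$ be an axis-parallel box with side lengths between $\ell/2$ and $2\ell$. With probability at least $1-e^{-c_2d}$, some $k$-connected graph of short edges of $\cP$, with vertices within distance $w+r$ of $Q$, contains all but at most $e^{-c_2d}\abs Q$ points of $\cP\cap Q$.
\end{lemma}

\begin{proof}
Let $Q^r$ be the box of points within distance $r$ of $Q$, so that $\abs{Q^r}\le2\abs Q$. Fix $y_0\in Q$. Consider the graph of short edges on the points within distance $w+r$ of $Q$. If $A_{y_0}$ occurs, let $H$ be a maximal $k$-connected subgraph of it that contains a graph witnessing $A_{y_0}$. Otherwise let $H$ be empty.

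For $y\in Q^r$, choose points $y_0,y_1,\dots,y_J=y$ on a segment, with steps of Euclidean length at most $r/(2d)$. We can take $1\le J<8d^{3/2}e^{c_1d/2}$. Each set $B(y_{i-1},r)\cap B(y_i,r)$ contains a ball of radius $(1-\frac1{2d})r$, so it has volume at least $D/2$.

Let $C_y$ be the event that every $A_{y_i}$ occurs and each of these intersections contains at least $D/4$ points. By Lemma~\ref{lem:ball} and Chebyshev's inequality,
\[
\mathbb P(C_y^c)\le 32\,d^{3/2}e^{-c_1d/2}.
\]
On $C_y$, the graphs witnessing consecutive events share at least $D/4-4t\ge k$ vertices. By maximality they all lie in $H$. So $H$ misses at most $2t$ points of $\cP\cap B(y,r)$.

Let $Z$ be the number of points of $\cP\cap Q$ missed by $H$. Each of them lies in $B(y,r)$ for a set of $y\in Q^r$ of volume $D$. The second moment of $\abs{\cP\cap B(y,r)}$ is at most $4D^2$. So the Cauchy--Schwarz inequality gives
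\[
\mathbb E Z\le\frac1D\int_{Q^r}\Big(2t+2D\,\mathbb P(C_y^c)^{1/2}\Big)\,dy\le e^{-c_3d}\abs Q .
\]
The lemma follows from Markov's inequality and the bound on $\mathbb P(A_{y_0}^c)$.
\end{proof}

The next lemma is a standard Peierls argument. We include it because we need its dependence on $d$.

\begin{lemma}\label{lem:perc}
There is an absolute constant $C$ with the following property. Let the sites of a box in $\Z^d$, with side lengths between $L$ and $3L$, carry independent random variables. Suppose that each bond is open or closed according to the variables at its two ends, and is closed with probability at most $q$, where $Cd^2\sqrt q<1$. With probability tending to $1$ as $L\to\infty$, some open cluster contains a fraction at least $1-Cd^2\sqrt q$ of the sites.
\end{lemma}

\begin{proof}
Any $j$ bonds in a coordinate plane include $j/7$ with disjoint ends. So they are all closed with probability at most $q^{j/7}$. Let $j_0=\lceil\log^2L\rceil$. By a union bound, with high probability no coordinate plane contains a closed dual path of length $j_0$.

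Call a site \emph{interior} if it is more than $j_0$ from the boundary. Call it \emph{good} if, in addition, no closed dual circuit of length at most $j_0$ surrounds it in any coordinate plane. An interior site fails to be good with probability at most
\[
d^2\sum_{j\ge4}j\,3^jq^{j/7}\le\tfrac12Cd^2\sqrt q .
\]
These events have dependence range $O(j_0)$. So with high probability a fraction at least $1-Cd^2\sqrt q$ of all sites are good, and every axis-parallel line through an interior site contains a good site.

By planar duality, two good sites in a common coordinate plane are now joined by an open path. Any two good sites are linked by a chain of $d$ axis-parallel lines through interior sites, in which consecutive lines meet. Choosing a good site on each line shows that all good sites lie in one cluster.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rng}]
Let $\mu$ be the measure and $f$ its density. We first treat a region where $f$ is almost constant.

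\emph{Step 1: one box.} Let $T$ be the union of two congruent cubes sharing a facet. Suppose that $a\le f\le(1+\eta)a$ on $T$, where $a>0$, and where $\eta>0$ will be chosen small in terms of $d$ alone. We claim that, with high probability, $\mathrm{RNG}(X)$ has a $k$-connected subgraph with at least
\begin{equation}\label{eq:local}
(1-e^{-c_4d})\,n\,\mu(T)
\end{equation}
vertices, all of them in $T$.

Take a Poisson process of intensity $1$ on $\R^d\times[0,\infty)$. Realize $X$ as the projections of the first $n$ points to fall under the graph of $sf$ as $s$ increases. Let $\cP^-$ and $\cP^+$ be the projections of the points over $T$ that lie below heights $(1-\eta)an$ and $(1+\eta)^2an$, respectively. With high probability,
\[
\cP^-\subset X\cap T\subset\cP^+ .
\]

Rescale so that $\cP^-$ has intensity $1$. Tile $T$, apart from a negligible margin, by cubical \emph{cells} of side $\ell$. The \emph{core} of a cell consists of its points at distance at least $w+2r$ from its boundary. It has volume at least $(1-12d^2e^{-c_1d/2})\ell^d$.

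Let $\eps=e^{-c_5d}$, with $c_5$ sufficiently small. Declare the bond between two cells sharing a facet to be open if:
\begin{enumerate}
\item each of the two cores contains at least $(1-\eps)\ell^d$ points of $\cP^-$;
\item some $k$-connected graph of short edges of $\cP^-$, with vertices within distance $w+r$ of the convex hull of the two cores, misses at most $\eps\ell^d$ points of $\cP^-$ in this hull;
\item the two cells contain no point of $\cP^+\setminus\cP^-$.
\end{enumerate}
These conditions depend only on the points in the two cells. By Chebyshev's inequality and Lemma~\ref{lem:box}, conditions (1) and (2) both hold with probability at least $1-\eps/2$. Condition (3) fails with probability $O(\eta\ell^d)$. Choose $\eta\le\eps$ so small that this is at most $\eps/2$.

The lunes of the edges in (2) lie inside the two cells. So by (3) these edges belong to $\mathrm{RNG}(X)$. The graphs of two open bonds at a common cell share at least $(1-3\eps)\ell^d\ge k$ vertices. Hence an open cluster of $J\ge2$ cells yields a $k$-connected subgraph of $\mathrm{RNG}(X)$ with at least $(1-2\eps)J\ell^d$ vertices.

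The number of cells is $(1-o(1))(1-\eta)an\abs T/\ell^d$, where $\abs T$ is the volume before rescaling. Lemma~\ref{lem:perc}, with $q=\eps$, now gives \eqref{eq:local}.

\emph{Step 2: gluing.} Put $\eps'=e^{-c_4d}$. Since $\Omega$ is open and connected, it contains a finite union $K$ of closed grid cubes $T_i$, connected through facets, with $\mu(K)\ge1-\eps'$. After subdividing, Step 1 applies to the union of any two cubes that share a facet. There are finitely many such pairs, so it applies to all of them at once with high probability.

Each $T_i$ contains $(1+o(1))n\mu(T_i)$ sample points. A pair containing $T_i$ has measure at most $3\mu(T_i)$. So the graph of this pair misses at most $4\eps'n\mu(T_i)$ of the sample points in $T_i$. The graphs of two pairs with a cube in common therefore share at least $k$ vertices. The union of all these graphs is $k$-connected, and it has at least $(1-6\eps')n$ vertices for large $n$.
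\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recon}]
Let $X'$ be the vertex set of the subgraph given by Theorem~\ref{thm:rng}. This subgraph is globally rigid by (R2). By Lemma~\ref{lem:visible}, its edge lengths lie in $E_1(X)$ for either filtration. If $Y$ has the same landscapes as $X$ in degrees $0$ and $1$, then $E_1(Y)=E_1(X)$. So Lemma~\ref{lem:decode} gives the first assertion.

For the second, read $E_1(X)$ from the two landscapes. Consider all generic sets $W\subset\R^d$, with at least $d+2$ points, that carry a globally rigid graph with edge lengths in $E_1(X)$. By Lemma~\ref{lem:decode}, each such $W$ is congruent to a subset of $X$. The set $X'$ is one of them. So any $W$ of greatest cardinality has the required properties.
\end{proof}

\end{document}
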